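# Approximation by rotation cocycles: the optimal hypothesis and the role of mean dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bochi and Navas proved that a linear cocycle whose Lyapunov exponents all vanish is a uniform limit of cocycles cohomologous to orthogonal ones. Over any homeomorphism with the small boundary property, and in any rank, we replace their hypothesis by a necessary and sufficient one: no compact invariant set carries a dominated splitting, and the determinant grows subexponentially. Our theorem has a relative form, valid over every base, which contains theirs. For a minimal homeomorphism, we prove that this criterion is valid if and only if the mean dimension is zero. The same condition is necessary and sufficient for the generic dichotomies of Avila–Bochi and Bochi, which answers their question about the finite dimension hypothesis.

## 1. Introduction

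Let $T$ be a homeomorphism of a compact metric space $X$. Let $E\to X$ be a real vector bundle of rank $d$ with a fixed continuous Riemannian metric. We write $\operatorname{Aut}(E,T)$ for the space of automorphisms of $E$ covering $T$, with the uniform topology. An automorphism $A$ has fibre maps $A(x):E_x\to E_{Tx}$ and iterates $A^n(x)$. *Measure* always means $T$-invariant Borel probability measure. For ergodic $\mu$, the top and bottom Lyapunov exponents are $\lambda^+(A,\mu)$ and $\lambda^-(A,\mu)$.

Call $A$ **isometrizable** if it preserves some continuous Riemannian metric. On a trivial bundle, this means that $A$ is cohomologous to an $\mathrm O(d)$-valued cocycle. Call $A$ **conformal** if it is a positive continuous function times an isometrizable automorphism.

A *dominated splitting of index $i$*, where $0<i<d$, over a compact invariant set $\Lambda$ is a continuous invariant splitting $E|_\Lambda=E'\oplus E''$ with $\operatorname{rank}E'=i$ and
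$$\|A^n(x)v''\|\le C\tau^n\|A^n(x)v'\|\qquad(x\in\Lambda,\ n\ge0)$$
for all unit vectors $v'\in E'_x$, $v''\in E''_x$, where $C>0$ and $0<\tau<1$. Call $A$ **nowhere dominated** if it has no dominated splitting over any nonempty compact invariant set. For minimal $T$, this just means that there is no dominated splitting over $X$.

### Previous results

The main theorem of Bochi and Navas [BN1, Theorem 1.1] is the following.

> If $\lambda^+(A,\mu)=\lambda^-(A,\mu)=0$ for every ergodic $\mu$, then $A$ is a limit of isometrizable automorphisms.

It extends work of Avila, Bochi and Damanik [ABD1, ABD2]. In [BN2] it is generalized to other groups, under the analogous hypothesis of zero drift.

The best results I know that treat nonzero exponents for all measures at once assume that **$T$ is minimal and $X$ is finite-dimensional**:

* Avila and Bochi [AB] proved that a generic $\mathrm{SL}(2,\mathbb R)$-cocycle is uniformly hyperbolic or has uniform subexponential growth. Their proof, combined with that of [BN1], shows that every $\mathrm{SL}(2,\mathbb R)$-cocycle that is not uniformly hyperbolic is a limit of isometrizable ones.
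* Bochi [Bo] proved, in any rank, that generically the Oseledets splitting of every measure is the finest dominated splitting.
* Consequently, the automorphisms that are conformal on each bundle of their finest dominated splitting are dense [BN1, Theorem 2.4].

The last two statements do not decide whether a *given* automorphism is a limit of conformal ones, because the perturbation may create domination. Both [AB] and [Bo] ask whether finite dimension is necessary. For a single measure or a single periodic orbit, related perturbation results are in [BV, BGV, BB, Ye].

### New results

Call a subset of $X$ *regular* if its boundary is null for every measure. Let $\Sigma$ be the closure of the set of points that have no neighbourhood basis of regular sets. It is compact and invariant. The map $T$ has the **small boundary property** if $\Sigma=\varnothing$. This holds in each of the following cases:

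* $X$ is zero-dimensional.
* $X$ is finite-dimensional and the set of periodic points is empty or zero-dimensional [Li1].
* There are at most countably many ergodic measures (use metric balls).
* $T$ is minimal with zero mean dimension [Li2], for example minimal with finite entropy [LW].

**Theorem A.** *Let $T$ be any homeomorphism of a compact metric space, and let $A\in\operatorname{Aut}(E,T)$. Assume that $T$ has the small boundary property or, more generally, that*
$$\lambda^+(A,\mu)=\lambda^-(A,\mu)\quad\text{for every ergodic }\mu\text{ supported in }\Sigma.\tag{H}$$

*(a) $A$ is a limit of conformal automorphisms if and only if it is nowhere dominated.*

*(b) $A$ is a limit of isometrizable automorphisms if and only if it is nowhere dominated and $\int\log|\det A|\,d\mu=0$ for every measure $\mu$.*

If all exponents vanish, then (H) and both conditions in (b) hold. So Theorem A contains the Bochi–Navas theorem over every base. It is strictly stronger, since nowhere dominated cocycles can have nonzero exponents. Examples in every rank $d\ge2$ are direct sums of an identity matrix with Herman's cocycle [He] over an irrational rotation. Theorem A assumes neither minimality, nor absence of periodic points, nor finite dimension.

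For minimal maps we determine exactly when this criterion, and the earlier results, are valid.

**Theorem B.** *For a minimal homeomorphism $T$ of a compact metric space, the following are equivalent.*

1. *$T$ has zero mean dimension.*
2. *For every $E$, each $A\in\operatorname{Aut}(E,T)$ with no dominated splitting is a limit of conformal automorphisms.*
3. *For every $E$, the automorphisms that are conformal on each bundle of their finest dominated splitting are dense.*
4. *For every $E$ and generic $A\in\operatorname{Aut}(E,T)$, the Oseledets splitting of every measure coincides almost everywhere with the finest dominated splitting.*
5. *A generic $A\in C(X,\mathrm{SL}(2,\mathbb R))$ is uniformly hyperbolic or has uniform subexponential growth.*

The necessity of zero mean dimension comes from a robust obstruction.

**Theorem C.** *Let $T$ be minimal with positive mean dimension. There are $A\in C(X,\mathrm{SL}(2,\mathbb R))$ homotopic to a constant, a neighbourhood $\mathcal N$ of $A$ in $C(X,\mathrm{GL}(2,\mathbb R))$, and $\beta>0$ with the following property. Every $B\in\mathcal N$ has no dominated splitting, and satisfies $\lambda^+(B,\mu)-\lambda^-(B,\mu)\ge\beta$ for some ergodic $\mu$.*

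Minimal systems of positive mean dimension exist [LW]. So finite dimension cannot simply be deleted from [AB], [Bo] or [BN1, Theorem 2.4], and (H) cannot be deleted from Theorem A. We do not describe the closure of the isometrizable automorphisms in the cases where (H) fails.

Sections 3 and 4 prove Theorem A, building on the perturbation method of [BV, AB, Bo]. Sections 5 and 6 prove Theorem C, by showing that positive mean dimension lets one choose an orbit that follows a prescribed feedback control most of the time. Section 7 deduces Theorem B.

## 2. Preliminaries

Let $L$ be an isomorphism of $d$-dimensional Euclidean spaces, with singular values $s_1\ge\dots\ge s_d$. Put $\sigma_0(L)=0$ and
$$\sigma_i(L)=\log(s_1\cdots s_i)=\log\|\wedge^iL\|,\qquad \kappa(L)=\log\frac{s_1}{s_d},$$
$$\gamma_i(L)=\log\frac{s_i}{s_{i+1}}=2\sigma_i(L)-\sigma_{i-1}(L)-\sigma_{i+1}(L).$$
Following [Bo], put
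$$\zeta(L)=\sum_{i=1}^{d-1}\Big(\sigma_i(L)-\frac id\,\sigma_d(L)\Big)=\frac12\sum_{i=1}^{d-1}i(d-i)\gamma_i(L).$$
Under composition, $\sigma_i$, $\kappa$ and $\zeta$ are subadditive, and $\sigma_d$ is additive. For $d\ge2$,
$$\kappa\le2\zeta,\qquad \zeta\le d^3\max_i\gamma_i.\tag{2.1}$$
The function
$$\Delta(A)=\lim_{n\to\infty}\frac1n\sup_x\kappa(A^n(x))=\inf_{n\ge1}\frac1n\sup_x\kappa(A^n(x))$$
is upper semicontinuous in $A$ and vanishes on conformal automorphisms.

We use the following published results.

**(F1)** [BG, Theorem A]. There is a dominated splitting of index $i$ over a compact invariant set $\Lambda$ if and only if there are $a,b>0$ with $\gamma_i(A^n(x))\ge an-b$ for all $x\in\Lambda$ and $n\ge0$.

**(F2)** [BDV, Appendix B]. Dominated splittings persist, and vary continuously, under perturbation of $A$. There is a unique finest dominated splitting, possibly trivial, and its bundles admit no dominated splitting.

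**(F3)** The semi-uniform subadditive ergodic theorem [Sc, SS] gives
$$\Delta(A)=\sup_{\mu\text{ ergodic}}\big(\lambda^+(A,\mu)-\lambda^-(A,\mu)\big).$$

For a finite open cover $\mathcal U$, let $\mathcal D(\mathcal U)$ be the least $D$ such that $\mathcal U$ has a finite open refinement of multiplicity at most $D+1$. Write $\mathcal U^n=\bigvee_{j=0}^{n-1}T^{-j}\mathcal U$. The *mean dimension* of $T$ is $\sup_{\mathcal U}\lim_n\mathcal D(\mathcal U^n)/n$.

**(F4)** [LW, §2]. The sequence $\mathcal D(\mathcal U^n)$ is subadditive. If $\Phi:X\to\mathbb R^q$ is continuous and each fibre of $\Phi$ lies in a member of $\mathcal U$, then $\mathcal D(\mathcal U)\le\dim\Phi(X)$.

**(F5)** [Li2, Theorem 6.2]. A minimal system of zero mean dimension has the small boundary property. (For finite $X$ this is trivial.)

We also need the argument of [BN1] in quantitative form.

**Lemma 2.1** (Bochi–Navas). *Suppose $\Delta(B)<\beta$, and let $\widehat B=|\det B|^{-1/d}B$. There is a continuous field $P$ of positive operators with $e^{-\beta}I\le P\le e^\beta I$ such that $\widehat BP$ is isometrizable.*

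*Proof.* For $n\ge0$ we have $\|\widehat B^n(x)^{\pm1}\|\le e^{\kappa(B^n(x))}$. Hence
$$\|v\|_*^2=\sum_{n\in\mathbb Z}e^{-2\beta|n|}\|\widehat B^nv\|^2$$
defines a continuous Riemannian norm. Write $\|v\|_*^2=\langle Gv,v\rangle$ and $\|\widehat Bv\|_*^2=\langle Hv,v\rangle$ with $G,H$ positive. Then $e^{-2\beta}H\le G\le e^{2\beta}H$. The operator
$$P=H^{-1/2}(H^{1/2}GH^{1/2})^{1/2}H^{-1/2}$$
satisfies $PHP=G$, so $\widehat BP$ preserves $\|\cdot\|_*$. The bounds on $P$ follow from operator monotonicity of the square root. ∎

## 3. Removing distortion along orbit segments

In this section $d\ge2$, $T$ is arbitrary and $A$ is nowhere dominated. Fix a small $\varepsilon>0$ and a constant $C_0>1$ such that $\|L^{\pm1}\|\le C_0$ whenever $L:E_x\to E_{Tx}$ satisfies $\|L-A(x)\|<\varepsilon$.

A *chain of length $n$ at $x$* is a sequence of linear maps $L_j:E_{T^jx}\to E_{T^{j+1}x}$, $0\le j<n$, with $\|L_j-A(T^jx)\|<\varepsilon$. Its *product* is $L_{n-1}\cdots L_0$.

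The next two lemmas are versions of Mañé's mechanism for mixing directions, as used in [BV] and [Bo, §3].

**Lemma 3.1.** *There is $\ell\ge1$ with the following property. For every $x$, every $0<i<d$, and all subspaces $V\subset E_x$, $W\subset E_{T^\ell x}$ of dimensions $i$, $d-i$, some chain of length $\ell$ at $x$ has a product $R$ with $RV\cap W\ne\{0\}$.*

*Proof.* Choose $0<\alpha<1$ with $\alpha C_0<\varepsilon$. For $m\ge2$, consider the open set
$$O_{i,m}=\{y:\ e^{\gamma_i(A^m(y))}<\alpha^3C_0^{-2}(1+\alpha^2)^{m-2}\}.$$
For each $i$, every forward orbit meets $\bigcup_mO_{i,m}$. Otherwise its $\omega$-limit set would avoid this union, and would carry a dominated splitting by (F1). By compactness there is $\ell$ such that, for all $x$ and $i$, we have $T^jx\in O_{i,m}$ for some $j\ge0$ and $m\ge2$ with $j+m\le\ell$.

We perturb only on that subsegment. Transporting $V$ forwards and $W$ backwards by $A$, we may assume that $x\in O_{i,m}$ and $W\subset E_{T^mx}$, and look for a chain of length $m$.

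By the min–max principle, there are unit vectors $v\in V$ and $w\in A^m(x)^{-1}W$ with $\|A^mv\|\le s_i(A^m(x))$ and $\|A^mw\|\ge s_{i+1}(A^m(x))$. Put
$$v_j=A^jv,\qquad w_j=A^jw,\qquad t_j=\alpha C_0^{-2}(1+\alpha^2)^{j-1}.$$
Then
$$\|v_m\|<\alpha^2t_{m-1}\|w_m\|.\tag{3.1}$$

It suffices to find vectors $u_0=v,u_1,\dots,u_m$ with $u_m\in\mathbb Rw_m$ and
$$\|u_{j+1}-Au_j\|\le\alpha\|Au_j\|\qquad(0\le j<m).\tag{3.2}$$
Indeed, these vectors are nonzero because $\alpha<1$. A rank-one perturbation of $A(T^jx)$ of norm at most $\alpha C_0$ then sends $u_j$ to $u_{j+1}$.

Suppose that $\sin\angle(v_k,w_k)\le\alpha$ for some $1\le k\le m$. Let $tw_k$ be the orthogonal projection of $v_k$ on $\mathbb Rw_k$. Take $u_j=v_j$ for $j<k$ and $u_j=tw_j$ for $j\ge k$.

Otherwise,
$$\|v_j+tw_j\|\ge\alpha|t|\,\|w_j\|\qquad(1\le j\le m,\ t\in\mathbb R).\tag{3.3}$$
Take $u_j=v_j+t_jw_j$ for $1\le j<m$, and $u_m=t_{m-1}w_m$. For $j=0$, (3.2) holds because $t_1\|w_1\|\le\alpha/C_0\le\alpha\|v_1\|$. For $1\le j\le m-2$, we have $u_{j+1}-Au_j=\alpha^2t_jw_{j+1}$, so (3.2) follows from (3.3). For $j=m-1$, the difference is $-v_m$, and (3.2) follows from (3.1) and (3.3). ∎

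**Lemma 3.2.** *Let $P:H_0\to H_1$ and $Q:H_2\to H_3$ be isomorphisms of $d$-dimensional Euclidean spaces, and let $0<i<d$. There are subspaces $V\subset H_1$, $W\subset H_2$ of dimensions $i$, $d-i$ such that every isomorphism $R:H_1\to H_2$ with $RV\cap W\neq\{0\}$ satisfies*
$$\sigma_i(QRP)\le\sigma_i(Q)+\sigma_i(R)+\sigma_i(P)-\min\{\gamma_i(P),\gamma_i(Q)\}+\log\tbinom di.$$

*Proof.* Choose orthonormal bases in which $P$ and $Q$ are diagonal with nonincreasing positive entries. Let $V$ be spanned by the first $i$ basis vectors of $H_1$, and $W$ by the last $d-i$ basis vectors of $H_2$.

The matrix $\wedge^iP$ is diagonal. Its first entry is $e^{\sigma_i(P)}$, and the others are at most $e^{\sigma_i(P)-\gamma_i(P)}$. The same holds for $Q$. The condition $RV\cap W\ne\{0\}$ says that the upper left entry of $\wedge^iR$ vanishes. So each entry of $\wedge^i(QRP)$ has modulus at most
$$\exp\big(\sigma_i(Q)+\sigma_i(R)+\sigma_i(P)-\min\{\gamma_i(P),\gamma_i(Q)\}\big).$$
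This gives the estimate. ∎

The Main Lemma of [Bo] lowers the distortion by a fixed factor. We remove all of it. The point is that successive improvements can be made on disjoint time intervals, so their sizes do not add up.

**Proposition 3.3.** *For every $\eta>0$ there is $N$ such that at every $x$ there is a chain of length $N$ whose product $\Pi$ satisfies $\kappa(\Pi)<\eta N$.*

*Proof.* Let
$$z_n=\sup_x\ \inf\{\zeta(\Pi):\ \Pi\text{ is the product of a chain of length }n\text{ at }x\}.$$
Chains can be concatenated, so $(z_n)$ is subadditive and $z=\lim z_n/n\in[0,\infty)$ exists. By (2.1), it suffices to show that $z=0$. Below, $O(1)$ is bounded independently of $x$ and $n$.

Divide an arbitrary orbit segment of length $d(n+\ell)$ into $d$ blocks of length $n$, each followed by a spacer of length $\ell$. On the blocks, choose chains with products $P_1,\dots,P_d$ satisfying $\zeta(P_k)\le z_n+1$. Let $R_1,\dots,R_d$ be the unperturbed products on the spacers.

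By (2.1), each $k$ has an index $i_k\in\{1,\dots,d-1\}$ with $\gamma_{i_k}(P_k)\ge d^{-3}\zeta(P_k)$. Two of these indices agree, say $i_k=i_{k'}=i$ with $k<k'$. Put
$$Q=P_{k'}R_{k'-1}\cdots R_{k+1}P_{k+1},$$
which is just $P_{k'}$ if $k'=k+1$. Let
$$D_j=\sum_S\sigma_j(S)-\sigma_j(Q)\ge0,$$
where $S$ runs over the displayed factors of $Q$. Then
$$\gamma_i(Q)=\sum_S\gamma_i(S)-2D_i+D_{i-1}+D_{i+1}\ge\gamma_i(P_{k'})-2D_i.$$
As $\gamma_i(Q)\ge0$, we get $D_i+\gamma_i(Q)\ge\frac12\gamma_i(P_{k'})$. With $b=1/(2d^3)$, it follows that
$$D_i+\min\{\gamma_i(P_k),\gamma_i(Q)\}\ge b\min_l\zeta(P_l).\tag{3.4}$$

Take the subspaces that Lemma 3.2 associates with $P_k$, $Q$ and $i$. On the $k$-th spacer, use the chain that Lemma 3.1 gives for these subspaces. Let $\Pi$ be the resulting product over the whole segment. By Lemma 3.2 and (3.4),
$$\sigma_i(\Pi)\le\sum_l\sigma_i(P_l)-b\min_l\zeta(P_l)+O(1).$$
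Also $\sigma_j(\Pi)\le\sum_l\sigma_j(P_l)+O(1)$ for all $j$, and $\sigma_d(\Pi)=\sum_l\sigma_d(P_l)+O(1)$. Therefore
$$\zeta(\Pi)\le\sum_l\zeta(P_l)-b\min_l\zeta(P_l)+O(1)\le(d-b)z_n+O(1).$$
So $z_{d(n+\ell)}\le(d-b)z_n+O(1)$. Dividing by $n$ and letting $n\to\infty$ gives $dz\le(d-b)z$. Hence $z=0$. ∎

## 4. Proof of Theorem A

We assemble the chains into a continuous perturbation. Towers with null boundaries were used for this purpose in [AB]. Here we must also handle orbits that spend arbitrarily long times near periodic points or near $\Sigma$, where such towers are not available.

**Proposition 4.1.** *Suppose $A$ is nowhere dominated and satisfies (H). For all $\varepsilon,\eta>0$ there is $B\in\operatorname{Aut}(E,T)$ with $\|B-A\|\le\varepsilon$ and $\Delta(B)\le4\eta$.*

*Proof.* We may assume that $d\ge2$ and that $\varepsilon$, $C_0$ are as in Section 3. Put $c=2\log C_0$, so that each map in a chain has $\kappa\le c$.

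Take $N$ from Proposition 3.3. Its inequalities are strict. Using local trivializations, we therefore find for each $x$ a neighbourhood $W_x$ and a continuous family of chains of length $N$ at the points of $W_x$, whose products all have $\kappa<\eta N$.

**Step 1: the exceptional set.** Choose $M\ge N$ with $cN\le\eta M$, and put
$$Y=\Sigma\cup\{x:\ T^px=x\text{ for some }1\le p<M\}.$$
This set is compact and invariant. On a periodic orbit, all eigenvalues of the return map have the same modulus, since otherwise the orbit would carry a dominated splitting. Together with (H), this gives $\lambda^+=\lambda^-$ for every ergodic measure on $Y$. By (F3) applied over $Y$, there is $q\ge1$ such that the open set
$$G=\{x:\ \kappa(A^q(x))<\eta q\}$$
contains $Y$. Choose an integer $J$ with $c(2M+q)\le\eta J$.

Let $\mathcal S$ be the family of regular sets whose closures miss $Y$. It is closed under $T^{\pm1}$, finite unions, intersections and differences. Each point outside $Y$ has a neighbourhood basis in $\mathcal S$. By compactness, some $C\in\mathcal S$ contains $X\setminus G$. Put
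$$C'=\bigcup_{0\le j<J}T^jC\in\mathcal S.$$
Call $t$ an *entrance time* of $x$ if $T^{t-1}x\notin C'$ and $T^tx\in C'$. In that case $T^tx\in C$, so the orbit stays in $C'$ for at least $J$ steps. Thus entrance times are at least $J$ apart.

**Step 2: markers and blocks.** Cover $\overline{C'}$ by sets $V_1,\dots,V_r\in\mathcal S$ with $V_k\cap T^jV_k=\varnothing$ for $0<j<M$. Define
$$F_0=\varnothing,\qquad F_k=F_{k-1}\cup\Big((V_k\cap C')\setminus\bigcup_{|j|<M}T^jF_{k-1}\Big).$$
Then $F=F_r$ belongs to $\mathcal S$ and satisfies
$$F\cap T^jF=\varnothing\quad(0<j<M),\qquad F\subset C'\subset\bigcup_{|j|<M}T^jF.\tag{4.1}$$

For each $x$, the times of its visits to $F$ cut $\mathbb Z$ into *gaps* $[a,b)$ of length at least $M$. We allow $a=-\infty$ and $b=+\infty$. A gap is *short* if its length is at most $2M$, and *long* otherwise. The *blocks* of a short gap $[a,b)$ are the intervals $[a+kN,a+(k+1)N)$ contained in it.

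Let $U$ be the set of points for which a block starts at time $0$. It is the union of the finitely many sets
$$T^{kN}\Big((F\cap T^{-p}F)\setminus\bigcup_{0<j<p}T^{-j}F\Big),\qquad M\le p\le2M,\quad k\ge0,\quad(k+1)N\le p.$$
So $U\in\mathcal S$. Since blocks do not overlap, the sets $U,TU,\dots,T^{N-1}U$ are disjoint.

**Step 3: the perturbation.** Partition $U$ into finitely many sets $U_s\in\mathcal S$, each contained in some $W_x$. Let $(L_{s,j}(y))_{0\le j<N}$ be the corresponding family of chains. The compact set $Z=\bigcup_s\partial U_s$ is null for every measure.

There is an open set $O\supset Z$ such that every sufficiently long orbit segment visits $O$ with frequency at most $\eta/(cN)$. Otherwise, ever longer segments would visit ever smaller neighbourhoods of $Z$ with greater frequency. A weak limit of their empirical distributions would then be an invariant measure giving positive mass to $Z$.

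Choose a continuous $\chi:X\to[0,1]$ that vanishes near $Z$ and equals $1$ outside $O$. Define
$$B(T^jy)=A(T^jy)+\chi(y)\big(L_{s,j}(y)-A(T^jy)\big)\qquad(y\in U_s,\ 0\le j<N),$$
and put $B=A$ elsewhere. Each function $\chi\mathbf 1_{U_s}$ is continuous, with compact support in the interior of $U_s$. So $B$ is continuous. It satisfies $\|B(x)-A(x)\|<\varepsilon$ everywhere, and hence is invertible.

**Step 4: the estimate.** Fix $x$. The *cost* of a finite time interval is $\kappa$ of the product of $B$ over it. Costs are subadditive.

A block costs less than $\eta N$ unless it starts with a visit to $O$, in which case it costs at most $cN$. Fewer than $N$ times of a short gap lie outside its blocks, and $cN\le\eta M$. So a short gap $I$ costs at most
$$2\eta|I|+cN\,\#\{t\in I:\ T^tx\in O\}.\tag{4.2}$$

On a long gap $[a,b)$ we have $B=A$. If $a+M\le t\le b-M$, then $T^tx\notin C'$ by (4.1), so $T^tx\in G$. Given a finite subinterval $I$ of the gap, discard the at most $2M$ times outside this range. Cut what remains into intervals of length $q$ and a remainder. This shows that $I$ costs at most
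$$\eta|I|+c(2M+q)\le\eta|I|+\eta J.\tag{4.3}$$

A finite long gap $[a,b)$ contains a time at which the orbit is outside $C'$, whereas $T^bx\in C'$. So $(a,b]$ contains an entrance time. Hence $[0,n)$ contains at most $n/J+1$ complete long gaps. It also meets at most two gaps that it does not contain. Each such piece either satisfies (4.3) or costs at most $2Mc$.

Adding these bounds gives, for large $n$ and uniformly in $x$,
$$\kappa(B^n(x))\le2\eta n+cN\cdot\frac{\eta n}{cN}+\eta J\cdot\frac nJ+O(1)=4\eta n+O(1).\qquad∎$$

**Proof of Theorem A.** A conformal automorphism is nowhere dominated by (F1). By (F2), so is every limit of conformal automorphisms. The integral $\int\log|\det A|\,d\mu$ is continuous in $A$ and vanishes when $A$ is isometrizable. This proves necessity in both parts.

Conversely, let $A$ be nowhere dominated. Proposition 4.1 gives $B_k\to A$ with $\Delta(B_k)\to0$. Put $\psi=\frac1d\log|\det A|$. By Lemma 2.1, there are isometrizable automorphisms $I_k\to e^{-\psi}A$. The conformal automorphisms $e^\psi I_k$ converge to $A$, which proves (a).

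Suppose also that $\int\psi\,d\mu=0$ for all $\mu$. Then the averages $\psi_k=\frac1k\sum_{j<k}\psi\circ T^j$ tend uniformly to zero. Moreover, $\psi-\psi_k=u_k\circ T-u_k$ for a continuous function $u_k$. If $I_k$ preserves the norm $\|\cdot\|_k$, then $e^{\psi-\psi_k}I_k$ preserves $e^{-u_k}\|\cdot\|_k$. Since $e^{\psi-\psi_k}I_k\to A$, part (b) follows. ∎

## 5. Positive mean dimension provides a control

In Sections 5 and 6, $T$ is minimal with positive mean dimension. In particular, $X$ is infinite and there are no periodic points.

We first need a known Rokhlin-type lemma; compare [Li2, §3]. We include a proof based on Voronoi tilings, as in [GLT].

**Lemma 5.1.** *Given $N\ge1$ and $0<\delta<1$, there are an open set $U$ and a compact set $K\subset U$ such that $U,TU,\dots,T^{N-1}U$ are disjoint and, for all large $n$, every orbit segment of length $n$ visits $K$ at least $(1-\delta)n/N$ times.*

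*Proof.* Fix an integer $M>4N/\delta$. Choose a nonzero continuous $\varphi:X\to[0,1]$ such that $\{\varphi>0\}$ is disjoint from its first $M$ iterates. For $k\in\mathbb Z$, put
$$c_k(x)=k^2+1/\varphi(T^{-k}x)\in[1,\infty].$$
By minimality and compactness, there is $R$ with $\min_kc_k\le R^2$ everywhere. Only indices $|k|\le R$ can attain this minimum. So the disjoint sets
$$O_k=\{x:\ c_k(x)<c_l(x)\text{ for all }l\ne k\}$$
are open. Put
$$U=\bigcup_{k\in N\mathbb Z}\ \bigcap_{l=0}^{N-1}T^{-l}O_{k+l}.$$
For $0\le l<N$, the set $T^lU$ lies in the union of the $O_k$ with $k\equiv l\pmod N$. So these $N$ sets are disjoint.

Fix $x$, and put $\pi_m(j)=(j-m)^2+1/\varphi(T^mx)=c_{j-m}(T^jx)$. Let $I_m$ be the set of integers $j$ with $\pi_m(j)=\min_{m'}\pi_{m'}(j)$. The sets $I_m$ cover $\mathbb Z$, and $I_m\subset[m-R,m+R]$. Also $I_m$ is empty unless $\varphi(T^mx)>0$. Hence $[0,n)$ meets at most $(n+2R)/M+1$ of them.

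The difference of two distinct finite functions $\pi_m$ is affine and nonconstant. Therefore $I_m$ is an interval, and $T^jx\in O_{j-m}$ for every $j\in I_m$ other than its endpoints. So $T^jx\in\bigcup_{0\le l<N}T^lU$ for all but at most $2N$ elements $j$ of $I_m$.

Since $2N/M<\delta/2$, there is $n_0$ such that every orbit segment of length $n_0$ visits $U$ at least $(1-\delta/2)n_0/N$ times. Write $U$ as an increasing union of open sets with closures in $U$. By compactness of $X$, the same bound holds for one of these sets. Let $K$ be its closure. Cutting long segments into segments of length $n_0$ completes the proof. ∎

The next proposition is the key to Theorem C. Think of $h$ as marking the times at which we act, and of $g$ as the action taken. Whatever continuous instructions $f_j$ are given, some orbit follows almost all of them.

**Proposition 5.2.** *For every $0<\eta<1$ there are $N\ge1$ and continuous functions $h:X\to[0,1]$ and $g:X\to[-1,1]$ such that the following hold for all large $n$.*

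*(a) Every orbit segment of length $n$ contains at least $(1-\eta)n/N$ points where $h=1$.*

*(b) For any continuous $f_0,\dots,f_{n-1}:X\to[-\frac12,\frac12]$, there is $x\in X$ such that all but at most $\eta n/N$ of the times $j\in[0,n)$ satisfy*
$$h(T^jx)=0\qquad\text{or}\qquad\big(h(T^jx)=1\ \text{ and }\ |g(T^jx)-f_j(x)|<\eta\big).$$

*Proof.* Choose a finite open cover $\mathcal U$, with $r$ members, such that $c=\lim\mathcal D(\mathcal U^n)/n>0$. By subadditivity, $c<\infty$ and
$$\mathcal D(\mathcal U^n)\ge cn\quad\text{for all }n.\tag{5.1}$$
Choose $\delta>0$ with $\delta(3+2r/c)<\eta$. For $N$ large, the integer $k=\lceil(\mathcal D(\mathcal U^N)+1)/2\rceil$ satisfies
$$cN\le2k\le(1+\delta)cN.\tag{5.2}$$
Fix such an $N$, and take $K\subset U$ from Lemma 5.1. Choose a continuous $h:X\to[0,1]$ equal to $1$ on $K$ and to $0$ outside $U$. Then (a) holds.

**The function $g$.** We split the barycentric subdivision of a nerve into two halves, a device familiar from Gromov's work on width [Gr].

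Take a finite partition of unity $(\rho_b)$ subordinate to a refinement of $\mathcal U^N$ of multiplicity at most $2k$. For each nonempty set $a$ of indices, put
$$w_a=|a|\Big(\min_{b\in a}\rho_b-\max_{b\notin a}\rho_b\Big)_+,$$
where $t_+=\max(t,0)$ and an empty maximum is $0$. Arranging the numbers $\rho_b(x)$ in decreasing order shows that $\sum_aw_a=1$. It also shows that, at each point, at most one $a$ of each cardinality has $w_a>0$, and none with $|a|>2k$. Each set $\{w_a>0\}$ lies in a member of $\mathcal U^N$.

Put $\operatorname{sgn}a=1$ if $|a|\le k$, and $\operatorname{sgn}a=-1$ otherwise. At any point, at most $k$ of the $w_a$ of either sign are nonzero. Define
$$g=\sum_a(\operatorname{sgn}a)\,w_a.$$

**A map with small fibres.** Let the $f_j$ be given, and put $\phi_j=g\circ T^j-f_j$. Let $K^*=\bigcup_{0\le l<N}T^lK$. Put $p_j(x)=1$ for $j<N$, and $p_j(x)=\operatorname{dist}(T^jx,K^*)$ for $j\ge N$. Let $(u_O)_{O\in\mathcal U}$ be a partition of unity subordinate to $\mathcal U$.

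Let $\Phi$ be the continuous map from $X$ to a Euclidean space whose coordinates, for $0\le j<n$ and all $a$ and $O$, are
$$h(T^jx)\,w_a(T^jx)\,\big(\eta+(\operatorname{sgn}a)\phi_j(x)\big)_+\tag{5.3}$$
and
$$p_j(x)\,u_O(T^jx).\tag{5.4}$$

We claim that every fibre of $\Phi$ lies in a member of $\mathcal U^n$. Fix $x$ and $0\le t<n$. We must find one member of $\mathcal U$ that contains $T^ty$ for all $y$ with $\Phi(y)=\Phi(x)$.

If $p_t(x)>0$, any $O$ with $u_O(T^tx)>0$ works, by (5.4).

Otherwise $t\ge N$, and $T^jx\in K$ for some $j$ with $t-N<j\le t$. If $\phi_j(x)\ge0$, then $g(T^jx)\ge-\frac12$, so $w_a(T^jx)>0$ for some $a$ of positive sign. If $\phi_j(x)<0$, then $g(T^jx)<\frac12$, so the same holds for some $a$ of negative sign. In both cases the coordinate (5.3) with indices $j,a$ is positive at $x$, and hence on its whole fibre. So $T^j$ maps the fibre into $\{w_a>0\}$, which lies in a member of $\mathcal U^N$. As $0\le t-j<N$, the claim follows.

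**Counting coordinates.** A finite union of coordinate subspaces of dimension at most $s$ has covering dimension at most $s$. By (F4) and (5.1), there is therefore a point $x$ such that $\Phi(x)$ has at least $cn$ nonzero coordinates.

Let $m$ be the number of $j\in[0,n)$ with $h(T^jx)>0$ and $|\phi_j(x)|\ge\eta$. There are at most $n/N+1$ times with $h(T^jx)>0$, and each contributes at most $2k$ nonzero coordinates (5.3). If $|\phi_j(x)|\ge\eta$, all coordinates of one sign vanish, so that time contributes at most $k$.

By Lemma 5.1, the orbit is in $K^*$ for at least $(1-\delta)n-N$ of the times in $[0,n)$. So at most $r(\delta n+2N)$ coordinates (5.4) are nonzero. Altogether,
$$cn\le2k\Big(\frac nN+1\Big)-km+r(\delta n+2N).$$
By (5.2), this gives
$$m\le2\delta\Big(1+\frac rc\Big)\frac nN+2+\frac{2rN}k.$$
In addition, at most $\delta n/N+1$ times have $0<h(T^jx)<1$. By the choice of $\delta$, the total number of exceptions in (b) is at most $\eta n/N$ once $n$ is large, independently of the $f_j$. ∎

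## 6. Proof of Theorem C

Apply Proposition 5.2 with $\eta=1/100$. Write $R_\theta$ for the rotation by angle $\theta$, and define
$$A(x)=\begin{pmatrix}e^{h(x)}&0\\0&e^{-h(x)}\end{pmatrix}R_{8h(x)g(x)}.$$
Scaling $h$ to zero gives a homotopy to the identity.

Identify $\mathbb R^2$ with $\mathbb C$, and put $\rho=1/(100N)$. Choose $\mathcal N$ so small that every $B\in\mathcal N$ satisfies $\det B>0$, $|\log\det B|<\rho$, and
$$B(x)v=e^{\xi(x,v)}A(x)v\qquad(v\ne0)$$
for a continuous complex-valued function $\xi$ with $|\xi|<\rho$.

Fix $B\in\mathcal N$, and put $\widehat B=(\det B)^{-1/2}B$. Let $v=(1,0)$.

**Claim.** *For every large $n$ there is $x$ such that*
$$\|\widehat B^n(x)v\|\ge e^{n/(2N)}\max\big\{\|v\|,\ \|\widehat B^{2n}(x)v\|\big\}.\tag{6.1}$$

**Lifted angles.** A positive definite matrix turns each nonzero vector by an angle in $(-\pi/2,\pi/2)$, which depends continuously on the matrix and the vector. We can therefore write, inductively,
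$$B^j(x)v=\exp\big(r_j(x)+\mathrm i\,\theta_j(x)\big),\qquad r_0=\theta_0=0,$$
with continuous *real-valued* functions $r_j,\theta_j$ on $X$ that obey the following estimates. Put $h_j=h\circ T^j$, $g_j=g\circ T^j$ and $\theta_j'=\theta_j+8h_jg_j$. Then
$$|\theta_{j+1}-\theta_j'|\le\frac\pi2+\rho,\qquad\text{and}\quad|\theta_{j+1}-\theta_j|\le\rho\ \text{ where }h_j=0,\tag{6.2}$$
$$\Big|r_{j+1}-r_j-\tfrac12\log\big(e^{2h_j}\cos^2\theta_j'+e^{-2h_j}\sin^2\theta_j'\big)\Big|\le\rho.\tag{6.3}$$

**The feedback.** We steer towards the expanding axis for $n$ steps, and then towards the contracting axis. Put $\theta_j^*=0$ for $j<n$ and $\theta_j^*=\pi/2$ for $j\ge n$. For $0\le j<2n$, let $f_j(x)$ be the point of $[-\frac12,\frac12]$ nearest to $(\theta_j^*-\theta_j(x))/8$.

These functions are continuous. Let $x$ be given by Proposition 5.2(b) for length $2n$. From now on, everything is evaluated at $x$. Put $u=n/N$ and $e_j=|\theta_j-\theta_j^*|$. Classify each time $j\in[0,2n)$ as:

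* *idle*, if $h_j=0$;
* a *hit*, if $h_j=1$, $|g_j-f_j|<\eta$ and $e_j\le4$;
* a *miss*, if $h_j=1$, $|g_j-f_j|<\eta$ and $e_j>4$;
* *bad*, otherwise.

There are at most $0.02u$ bad times.

**Misses are rare.** At a hit or a miss, the definition of $f_j$ and (6.2) give
$$|\theta_j'-\theta_j^*|\le(e_j-4)_++0.08,\qquad|\theta_{j+1}-\theta_j^*|\le(e_j-4)_++2.\tag{6.4}$$
Put $\bar e_j=\max(e_j,2)$. The increment $\bar e_{j+1}-\bar e_j$ is at most $\rho$ at an idle time, $0$ at a hit, $-2$ at a miss, and $10$ at a bad time. The change of target at time $n$ adds at most $\pi/2<2$ to one of these increments. Since $\bar e_{2n}\ge2=\bar e_0$,
$$2\,\#\{\text{misses}\}\le2n\rho+10(0.02u)+2=0.22u+2.$$
So, for large $n$, at most $0.14u$ times are misses or bad. By Proposition 5.2(a), each of $[0,n)$ and $[n,2n)$ therefore contains at least $0.85u$ hits.

**Growth, then decay.** Consider the term $\frac12\log(\cdots)$ in (6.3). It vanishes at idle times and always lies in $[-1,1]$. By (6.4), at a hit in $[0,n)$ it is at least
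$$1+\log\cos(0.08)>0.8,$$
and at a hit in $[n,2n)$ it is at most
$$\tfrac12\log\big((0.08)^2e^2+e^{-2}\big)<-0.8.$$
Hence both $r_n-r_0$ and $r_n-r_{2n}$ are at least
$$0.8(0.85u)-0.14u-n\rho=0.53u.$$
Passing from $B$ to $\widehat B$ changes each difference by at most $n\rho/2=0.005u$. This proves the Claim.

**Conclusion.** By (6.1), $\kappa(B^n(x))=2\log\|\widehat B^n(x)\|\ge n/N$. Thus $\Delta(B)\ge1/N$. By (F3), some ergodic $\mu$ has $\lambda^+(B,\mu)-\lambda^-(B,\mu)\ge\beta:=1/(2N)$.

Suppose that $B$ had a dominated splitting $E'\oplus E''$. The angle between the two lines is bounded below and $\det\widehat B=1$. So $\widehat B$ uniformly expands $E'$ and uniformly contracts $E''$. The $E'$-component of $\widehat B^n(x)v$ is then bounded by a constant times $\|\widehat B^{2n}(x)v\|$, and its $E''$-component by a constant times $\|v\|$. These constants do not depend on $x$ or $n$, which contradicts (6.1). ∎

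## 7. Proof of Theorem B

Assume (1). By (F5), $T$ has the small boundary property, so Theorem A gives (2).

Let $E^1\oplus\dots\oplus E^k$ be the finest dominated splitting of an arbitrary $A$. By (2), each $A|_{E^i}$ can be approximated by a conformal automorphism $B_i$ of $E^i$. For close enough approximations, the same splitting is dominated for $B=\bigoplus B_i$. It is the finest one, because each $B_i$ is conformal. This proves (3).

By (F3), the property in (4) says that $\Delta$ vanishes on each bundle of the finest dominated splitting. This defines a $G_\delta$ subset of $\operatorname{Aut}(E,T)$ over any compact base [Bo, §2.3]. It is dense by (3), which proves (4).

In $C(X,\mathrm{SL}(2,\mathbb R))$, uniform hyperbolicity is the same as domination and is an open condition. Uniform subexponential growth is the $G_\delta$ condition $\Delta=0$. So the set in (5) is a $G_\delta$. If $A$ is not uniformly hyperbolic, then (2) gives conformal cocycles $B_k\to A$. For large $k$, the cocycles $(\det B_k)^{-1/2}B_k$ take values in $\mathrm{SL}(2,\mathbb R)$ and have $\Delta=0$, and they converge to $A$. This proves (5).

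Conversely, suppose that (1) fails. Theorem C gives an open set $\mathcal N$, meeting $C(X,\mathrm{SL}(2,\mathbb R))$, whose elements have trivial finest dominated splitting and $\Delta>0$. This contradicts each of (2), (3), (4) and (5). ∎

**Remark.** In positive mean dimension, (3) and (4) fail in every rank $d\ge2$. For $d\ge3$, take $A\oplus\operatorname{diag}(e^3,\dots,e^d)$ with $A$ as in Section 6. By (F2), every nearby cocycle has a dominated splitting whose weakest bundle is a plane field close to $\mathbb R^2\times\{0\}$. Projection onto $\mathbb R^2$ conjugates the restriction to this bundle to an element of $\mathcal N$.
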